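\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Irreducibility of six-dimensional compatible systems]{A short proof of irreducibility for six-dimensional compatible systems of totally real fields}
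\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai proved that if a six-dimensional regular strictly compatible system of $\mathbb{Q}$ has one irreducible, essentially self-dual member, then almost all of its members are irreducible. We give a short proof, valid over every totally real field. It rests on one statement about Galois-stable $\fsl_2$-ideals of the monodromy Lie algebra, and it uses potential automorphy only for representations into $\SO_3$.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve over a number field, absolute irreducibility of the rational $\ell$-adic Tate module does not depend on $\ell$: it holds exactly when the curve has no complex multiplication over that field \cite{Se98}. The same independence is expected of every compatible system.

\begin{conj}
If one member of a strictly compatible system is irreducible, then so is every member.
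\end{conj}

For regular systems, and with finitely many exceptions allowed, dimensions up to four were settled by Hui \cite{Hu23a}. Dimension five is studied in \cite{DWW24}, and polarized automorphic systems of dimension at most six in \cite{Hu23b}. We prove the following theorem, which for $F=\mathbb{Q}$ is the main theorem of Dai \cite[Theorem 1.3]{Da25}.

\begin{thm}\label{main}
Let $F$ be a totally real field and let $\{\rho_\lambda:\Gal_F\to\GL_6(\overline{E}_\lambda)\}$ be an $E$-rational regular strictly compatible system. Assume that there is a place $\lambda_0$ such that $\rho_{\lambda_0}$ is irreducible and $\rho_{\lambda_0}\cong\rho_{\lambda_0}^\vee\otimes\chi$ for a character $\chi$. Then only finitely many $\rho_\lambda$ are reducible.
\end{thm}

The proof in \cite{Da25} goes through inductions of degree $6$, $3$ and $2$, and then through the list of six-dimensional irreducible representations of semisimple groups. In the hard cases it extends constituents of a reducible $\rho_\lambda$ to compatible systems. This requires potential automorphy in dimensions two and four, the oddness theorem of \cite{CG13}, and a factorization of a four-dimensional representation as a tensor product of crystalline ones. The last step uses $F=\mathbb{Q}$.

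We work with the Lie algebra $\fs_\lambda$ of the derived monodromy group. Proposition \ref{key} implies that, for almost all $\lambda$, no Galois-stable ideal $\fsl_2\subseteq\fs_\lambda$ acts on $\rho_\lambda$ as
\begin{equation}\label{bad}
\std\oplus\std\oplus\mathbf{1}\oplus\mathbf{1},
\end{equation}
where $\std$ is the standard representation and $\mathbf{1}$ the trivial one. Elementary arguments show that a reducible $\rho_\lambda$ has such an ideal, unless $\fs_\lambda=0$, in which case class field theory applies. No classification, oddness theorem or tensor factorization is needed. The deep inputs are Theorems \ref{torus}, \ref{residual} and \ref{automorphy}. They are general results which \cite{Da25} also uses, and we apply the last two only once, to a representation into $\SO_3$. We use no result of \cite{Da25}, and we do not treat its further results on semisimple types and on decompositions of pure systems.

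Several ideas come from earlier work. Passing to the adjoint representation to avoid a parity condition goes back to Calegari \cite{Ca11}. The extension of subrepresentations of type $\SO_3$ to compatible systems is due to Hui \cite[Proposition 2.12]{Hu23a}, and Lemma \ref{extend} repeats his argument in our setting. Comparing monodromy after adding an auxiliary system is a device of \cite{Hu13}, also used in \cite{Da25}. The closest precedent for Proposition \ref{key} is the work of Hui--Lee \cite{HL24,HL25} and Hui--Yu \cite{HY26}. They use auxiliary systems of type $A_1$ to prove $\lambda$-independence of monodromy when $\rho_{\lambda_0}$ is Lie-irreducible of type A, under further restrictions; for instance, \cite[Theorem 1.9]{HY26} excludes dimensions divisible by $6$. Finally, Lemma \ref{fixed} is a variant of a result of Patrikis \cite[Proposition 3.4.9]{Pa19}, which plays a similar role in \cite{Da25}. Our contribution is Proposition \ref{key}, which asks only that $\rho_{\lambda_0}$ be irreducible, and the reduction of the theorem to the single configuration \eqref{bad}.

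Section \ref{prelim} states the results we quote and proves some lemmas valid in any dimension. Section \ref{theproof} proves Proposition \ref{key} and then Theorem \ref{main}, first when $\rho_{\lambda_0}$ is not Lie-irreducible and then when it is.

\section{Preliminaries}\label{prelim}

\subsection{Compatible systems}

Let $F$ and $E$ be number fields. We write $\lambda$ for a finite place of $E$ and $\ell$ for its residue characteristic. ``Almost all'' means all but finitely many.

\begin{defn}[{\cite[\S5.1]{BLGGT14}}]
A family of continuous semisimple representations $\rho_\lambda:\Gal_F\to\GL_n(\overline{E}_\lambda)$ is an $E$-rational \emph{weakly compatible system} if the following hold for some finite set $S$ of primes of $F$.
\begin{enumerate}[(i)]
\item For $v\notin S$ with $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$, and the characteristic polynomial of $\rho_\lambda(\mathrm{Frob}_v)$ lies in $E[T]$ and does not depend on $\lambda$.
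\item For $v\mid\ell$, the representation $\rho_\lambda$ is de Rham at $v$, and crystalline if $v\notin S$.
\item For $\tau:F\hookrightarrow\overline{E}$, the $\tau$-Hodge--Tate weights of $\rho_\lambda$ depend neither on $\lambda$ nor on the $E$-embedding $\overline{E}\hookrightarrow\overline{E}_\lambda$.
\end{enumerate}
It is \emph{regular} if for each $\tau$ these $n$ weights are distinct. It is \emph{strictly compatible} if, for each prime $v$, the Frobenius-semisimplified Weil--Deligne representation of $\rho_\lambda$ at $v$ is the same for all $\lambda$ with $v\nmid\ell$.
\end{defn}

Direct sums, tensor products and duals preserve both kinds of compatibility. We may always enlarge $E$ and replace the places under consideration by places above them, since this does not change the representations.

\subsection{$\lambda$-independence}

Let $V_\lambda$ be the space of $\rho_\lambda$, and let $\bG_\lambda\subseteq\GL(V_\lambda)$ be the Zariski closure of its image. The identity component $\bG_\lambda^\circ$ is reductive. We call $\bG_\lambda^\der=[\bG_\lambda^\circ,\bG_\lambda^\circ]$ the \emph{derived monodromy group}, and write $\fs_\lambda$ for its Lie algebra. The group $\Gal_F$ acts on the semisimple Lie algebra $\fs_\lambda$ by conjugation, which makes $\fs_\lambda$ a subrepresentation of $\rho_\lambda\otimes\rho_\lambda^\vee$. By weights of $\fs_\lambda$ we mean weights of a Cartan subalgebra. To compare algebraic groups at different places, we identify each $\overline{E}_\lambda$ with $\mathbb{C}$ as an abstract field.

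\begin{thm}[{\cite[Theorem 3.19, Remark 3.22]{Hu13}}]\label{torus}
In a weakly compatible system of dimension $n$, the $\GL_n(\mathbb{C})$-conjugacy class of a maximal torus of $\bG_\lambda^\der$ does not depend on $\lambda$.
\end{thm}

Thus the rank of $\fs_\lambda$ and the configuration of its weights on $V_\lambda$ do not depend on $\lambda$. Neither does the condition $-1\in\bG_\lambda^\der$, because a central element lies in every maximal torus.

\begin{cor}\label{pair}
Let $\{\rho_\lambda\}$ and $\{r_\lambda\}$ be weakly compatible systems, and let $\lambda,\lambda_0$ be two places. Let $\ft$ and $\ft_0$ be Cartan subalgebras for the derived monodromy groups of $\rho_\lambda\oplus r_\lambda$ and $\rho_{\lambda_0}\oplus r_{\lambda_0}$. There is a linear isomorphism $\phi:\ft\to\ft_0$ that matches the weights of $\rho_\lambda$ with those of $\rho_{\lambda_0}$, and the weights of $r_\lambda$ with those of $r_{\lambda_0}$, with multiplicities.
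\end{cor}

\begin{proof}
Apply Theorem \ref{torus} to $\{\rho_\lambda\oplus r_\lambda^{\oplus(n+1)}\}$, where $n=\dim\rho_\lambda$. A weight occurring $a$ times in $\rho_\lambda$ and $b$ times in $r_\lambda$ occurs $a+(n+1)b$ times in this sum. As $0\le a\le n$, this number determines $a$ and $b$.
\end{proof}

\subsection{Lie-irreducibility}\label{blocks}

From now on $\{\rho_\lambda\}$ is a regular strictly compatible system of dimension $n$.

For each $\tau$, the $\tau$-Hodge--Tate grading is compatible with tensor products. It therefore gives a cocharacter $\mu_\tau$ of $\bG_\lambda$, defined up to conjugacy, whose weights on any representation of $\bG_\lambda$ are the $\tau$-Hodge--Tate weights of that representation (cf.\ \cite[\S1]{Se79}). We may take $\mu_\tau$ inside any given maximal torus $\bT$ of $\bG_\lambda$. By regularity, the $n$ weights of $\bT$ on $V_\lambda$ take distinct values on $\mu_\tau$. In particular they are distinct.

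Hence $V_\lambda$ is a direct sum of pairwise non-isomorphic irreducible $\bG_\lambda^\circ$-submodules, which we call its \emph{blocks}. Each block is irreducible under $\fs_\lambda$, since the centre of $\bG_\lambda^\circ$ acts on it by scalars. The group $\Gal_F$ permutes the blocks, and the irreducible constituents of $\rho_\lambda$ are the sums over the orbits. We call $\rho_\lambda$ \emph{Lie-irreducible} if it has only one block.

\begin{lem}\label{fixed}
Let $g\in\Gal_F$. Whether $g$ stabilizes some block of $V_\lambda$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
Given two places, choose an open subgroup $H\subseteq\Gal_F$ that maps into the identity component at both. Let $\lambda$ be either place. Then $\rho_\lambda(H)$ is Zariski dense in $\bG_\lambda^\circ$, so the blocks $U$ are pairwise non-isomorphic irreducible $H$-modules. By the Jacobson density theorem, $\rho_\lambda(H)$ spans $\prod_U\mathrm{End}(U)$. So $\mathrm{tr}\,\rho_\lambda$ vanishes on $gH$ if and only if every diagonal component $U\to U$ of $\rho_\lambda(g)$ is zero, that is, if and only if $g$ stabilizes no block.

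By Chebotarev's theorem, vanishing on the open set $gH$ can be tested on Frobenius elements at primes outside $S$ and away from the two residue characteristics. Their traces are the same at both places.
\end{proof}

\subsection{Essential self-duality}

\begin{lem}\label{dual}
Suppose that $n$ is even and that $\rho_\lambda\cong\rho_\lambda^\vee\otimes\chi$ for a character $\chi$.
\begin{enumerate}[(i)]
\item If $U$ is a block of odd dimension, then $U^\vee\otimes\chi$ is isomorphic to a block other than $U$.
\item If $\rho_\lambda$ is Lie-irreducible, then the weights of $\fs_\lambda$ on $V_\lambda$ are distinct, and $-1\in\bG_\lambda^\der$.
\end{enumerate}
\end{lem}

\begin{proof}
The character $\chi$ occurs in $\rho_\lambda\otimes\rho_\lambda$. So it comes from an algebraic character of $\bG_\lambda$, and $V_\lambda\cong V_\lambda^\vee\otimes\chi$ as $\bG_\lambda$-modules. The involution $w\mapsto\chi-w$ permutes the $n$ distinct weights of $\bT$. It has at most one fixed point, because the character group of $\bT$ is torsion-free. As $n$ is even, it has none. It therefore preserves no set of weights of odd size, which proves (i).

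For (ii), write $\bT=\mathbf{Z}\bT'$, where $\mathbf{Z}$ is the connected centre of $\bG_\lambda^\circ$ and $\bT'$ is a maximal torus of $\bG_\lambda^\der$. All weights agree on $\mathbf{Z}$ by Schur's lemma, so they remain distinct on $\bT'$. On $\bT'$ the involution is $w\mapsto-w$, so zero is not a weight of $\bT'$. An irreducible representation whose highest weight lies in the root lattice has zero as a weight. Hence $\bG_\lambda^\der$ is not of adjoint type, and it has a central element $z\ne1$. This $z$ is a scalar by Schur's lemma, and $z=z^{-1}$ by self-duality. So $z=-1$.
\end{proof}

\subsection{Potential automorphy}

From now on $F$ is totally real. We state the two remaining quoted theorems in the special cases that we need.

\begin{thm}[{\cite[Theorem 3.12(v)]{Hu23b}; see \cite[Theorem 2.10(iv), Proposition 2.11]{Hu23a}}]\label{residual}
Let $\{\sigma_\lambda:\Gal_F\to\GL_N(E_\lambda)\}$ be a strictly compatible system, not necessarily regular. For almost all $\lambda$, every three-dimensional subrepresentation of $\sigma_\lambda\otimes\overline{E}_\lambda$ whose image has Zariski closure $\SO_3$ is residually irreducible on $\Gal_{F^{\mathrm{ab}}}$, and hence on $\Gal_{F(\zeta_\ell)}$.
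\end{thm}

\begin{thm}[{\cite[Theorem C, Lemma 1.4.3(2)]{BLGGT14}}]\label{automorphy}
Let $\ell\ge11$ be unramified in $F$, and let $r:\Gal_F\to\SO_3(\overline{\mathbb{Q}}_\ell)$ be continuous and unramified at almost all primes. Assume that
\begin{enumerate}[(i)]
\item $r$ is crystalline at the primes above $\ell$;
\item for each $\tau$, the three $\tau$-Hodge--Tate weights of $r$ are distinct and differ by at most $\ell-2$;
\item $r$ is residually irreducible on $\Gal_{F(\zeta_\ell)}$.
\end{enumerate}
Then $r$ is a member of a weakly compatible system of $F$.
\end{thm}

The parity hypothesis of \cite[Theorem C]{BLGGT14} holds here because $r$ is orthogonal with trivial similitude character.

\begin{lem}\label{extend}
For almost all $\lambda$, if $\fa\cong\fsl_2$ is a $\Gal_F$-stable ideal of $\fs_\lambda$, then the representation $r$ of $\Gal_F$ on $\fa$ is a member of a weakly compatible system.
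\end{lem}

\begin{proof}
The image of $r$ lies in $\mathrm{Aut}(\fa)=\SO_3$. It is Zariski dense there, because $\bG_\lambda^\der$ induces all inner automorphisms of $\fa$. Since $\{\rho_\lambda\}$ is regular, we may enlarge $E$ once so that every $\rho_\lambda$ is defined over $E_\lambda$ \cite[Lemma 5.3.1(3)]{BLGGT14}. Theorem \ref{residual}, applied to $\{\rho_\lambda\otimes\rho_\lambda^\vee\}$, then gives condition (iii) of Theorem \ref{automorphy} for almost all $\lambda$.

As a subrepresentation of $\rho_\lambda\otimes\rho_\lambda^\vee$, the representation $r$ is unramified at almost all primes, is crystalline above $\ell$ for almost all $\lambda$, and has Hodge--Tate weights bounded independently of $\lambda$. Its $\tau$-Hodge--Tate weights are $0$ and $\pm\langle\alpha,\mu_\tau\rangle$, where $\pm\alpha$ are the roots of $\bT$ on $\fa$. Since $\fa\subseteq\mathrm{End}(V_\lambda)$, the root $\alpha$ is a difference of two distinct weights of $V_\lambda$, so $\langle\alpha,\mu_\tau\rangle\ne0$. Thus Theorem \ref{automorphy} applies for almost all $\lambda$.
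\end{proof}

\section{The proof}\label{theproof}

\subsection{Ideals of type $A_1$}

The next statement holds in every dimension and needs no self-duality.

\begin{prop}\label{key}
Let $\{\rho_\lambda\}$ be a regular strictly compatible system of a totally real field $F$, with $\rho_{\lambda_0}$ irreducible. For almost all $\lambda$ the following holds. If $\fa\cong\fsl_2$ is a $\Gal_F$-stable ideal of $\fs_\lambda$ and the $\fa$-module $V_\lambda$ contains $\std$, then it is a direct sum of copies of $\std$.
\end{prop}

\begin{proof}
Take $\lambda$ as in Lemma \ref{extend}. After enlarging $E$, the representation on $\fa$ is the member $r_\lambda$ of an $E$-rational weakly compatible system. We transport $\fa$ to the place $\lambda_0$.

Let $\fh$ and $\fh_0$ be the Lie algebras of the derived monodromy groups of $\rho_\lambda\oplus r_\lambda$ and $\rho_{\lambda_0}\oplus r_{\lambda_0}$. Since $r_\lambda$ is a representation of $\bG_\lambda$, projection identifies $\fh$ with $\fs_\lambda$. Let $\fb\subseteq\fh$ and $\fb_0\subseteq\fh_0$ be the kernels of the actions on $r_\lambda$ and $r_{\lambda_0}$. Then
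\[
\fh=\fa\oplus\fb,\qquad \fh_0=\fa_0\oplus\fb_0
\]
for a unique ideal $\fa_0$. This ideal is $\Gal_F$-stable, because $\fb_0$ is.

Let $\phi:\ft\to\ft_0$ be as in Corollary \ref{pair}. It carries $\ft\cap\fb$ onto $\ft_0\cap\fb_0$, since these are the common kernels of the weights of $r_\lambda$ and of $r_{\lambda_0}$. It is also an isometry for the trace forms of $\rho_\lambda\oplus r_\lambda$ and $\rho_{\lambda_0}\oplus r_{\lambda_0}$. These forms are nondegenerate on $\ft$ and $\ft_0$, and complementary ideals are orthogonal for them. Taking orthogonal complements gives
\[
\phi(\ft\cap\fa)=\ft_0\cap\fa_0.
\]
So $\fa_0$ has rank one, that is, $\fa_0\cong\fsl_2$.

Let $h\in\ft\cap\fa$ and $h_0\in\ft_0\cap\fa_0$ be coroots. On $r_{\lambda_0}$, the element $\phi(h)$ has eigenvalues $2,0,-2$. As $r_{\lambda_0}$ is a nontrivial three-dimensional $\fa_0$-module, $h_0$ has eigenvalues $2,0,-2$ or $1,0,-1$ on it. Hence $\phi(h)$ is $\pm h_0$ or $\pm2h_0$. By hypothesis $h$ has the eigenvalue $1$ on $V_\lambda$, so $\phi(h)$ has the eigenvalue $1$ on $V_{\lambda_0}$. The eigenvalues of $2h_0$ are even, so $\phi(h)=\pm h_0$. Therefore the $\fa$-module $V_\lambda$ and the $\fa_0$-module $V_{\lambda_0}$ have the same character, and they are isomorphic as $\fsl_2$-modules.

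In particular, the sum of the two-dimensional irreducible $\fa_0$-submodules of $V_{\lambda_0}$ is nonzero. It is $\Gal_F$-stable because $\fa_0$ is, so it equals $V_{\lambda_0}$ by irreducibility. Thus both modules are sums of copies of $\std$.
\end{proof}

We turn to Theorem \ref{main}. Fix a place $\lambda$ for which Proposition \ref{key} holds, and suppose that $\rho_\lambda$ is reducible. Write $V,\fs$ for $V_\lambda,\fs_\lambda$, and $V_0,\fs_0$ for $V_{\lambda_0},\fs_{\lambda_0}$. We derive a contradiction.

\subsection{The non-Lie-irreducible case}

Assume that $V_0$ has $m\ge2$ blocks.

Suppose first that every block of $V$ is a line. Then $\rho_\lambda=\bigoplus_i\mathrm{Ind}_{K_i}^F\psi_i$, with at least two summands, where the $\psi_i$ are Hodge--Tate characters of finite extensions $K_i/F$. Such characters come from algebraic Hecke characters, so after enlarging $E$ they lie in compatible systems \cite[Chapters II, III]{Se98}. The theorems of Chebotarev and Brauer--Nesbitt give $\rho_{\lambda_0}\cong\bigoplus_i\mathrm{Ind}_{K_i}^F\psi_{i,\lambda_0}$, contrary to irreducibility. So $V$ has a block of dimension at least two.

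The group $\Gal_F$ permutes the $m\ge2$ blocks of $V_0$ transitively, so by Jordan's lemma some element stabilizes none of them. By Lemma \ref{fixed} it stabilizes no block of $V$. Thus every orbit of blocks of $V$ has at least two members, and there are at least two orbits. Since $\dim V=6$, the blocks of $V$ have dimensions $2,2,1,1$.

It follows that the zero weight of $\fs$ on $V$ has multiplicity two. By Theorem \ref{torus}, so does the zero weight of $\fs_0$ on $V_0$. The blocks of $V_0$ are conjugate under $\Gal_F$, so they contribute equally to this multiplicity. Hence $m=2$, and $V_0=U\oplus U'$, where the block $U$ has dimension three and has exactly one zero weight. The weights of $\fs_0$ on $U$ sum to zero, so they are $0,x,-x$ with $x\ne0$. By Lemma \ref{dual}(i) we have $U'\cong U^\vee$ as $\fs_0$-modules, so $U'$ has the same weights. As $\fs_0$ acts faithfully on $V_0$, it has rank one.

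By Theorem \ref{torus} again, $\fs\cong\fsl_2$. The dimensions of the blocks show that $\fs$ acts on $V$ as in \eqref{bad}. This contradicts Proposition \ref{key} for $\fa=\fs$.

\subsection{The Lie-irreducible case}

Assume that $V_0$ is a single block. By Lemma \ref{dual}(ii) and Theorem \ref{torus}, the weights of $\fs$ on $V$ are distinct and $-1\in\bG_\lambda^\der$. The group $\bG_\lambda^\der$ acts on each block with determinant one, so every block of $V$ has even dimension. Since $\rho_\lambda$ is reducible and of dimension six, it has a two-dimensional subrepresentation $U$, and $U$ is a block.

The map $\fs\to\fsl(U)$ is surjective. Let $\fb$ be its kernel and let $\fa\cong\fsl_2$ be the complementary ideal. Both are $\Gal_F$-stable, because $U$ is. Proposition \ref{key}, applied to $\fa$, gives
\[
V\cong U\otimes M,\qquad M=\mathrm{Hom}_{\fa}(U,V),\qquad \dim M=3,
\]
where $\fa$ acts on $U$ and $\fb$ acts faithfully on $M$. We have $\fb\ne0$, since the weights of $\fs$ on $V$ are distinct and those of $\fa$ are not.

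The inclusion $U\hookrightarrow V$ is a nonzero element of $M$ killed by $\fb$. So $M=\mathbf{1}\oplus M'$ with $\dim M'=2$, and the nonzero semisimple algebra $\fb$ acts faithfully on $M'$. Hence $\fb\cong\fsl(M')$, and $\fb$ acts on $V$ as in \eqref{bad}. This contradicts Proposition \ref{key}, applied to $\fb$, and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BLGGT14}

\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. (2) \textbf{179} (2014), 501--609.

\bibitem[Ca11]{Ca11} F. Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{185} (2011), 1--16.

\bibitem[CG13]{CG13} F. Calegari and T. Gee, \emph{Irreducibility of automorphic Galois representations of $GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier \textbf{63} (2013), 1881--1912.

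\bibitem[Da25]{Da25} B. Dai, \emph{On irreducibility of six-dimensional compatible systems of $\mathbb{Q}$}, arXiv:2503.04541.

\bibitem[DWW24]{DWW24} L. Duan, X. Wang and A. Weiss, \emph{Five-dimensional compatible systems and the Tate conjecture for elliptic surfaces}, preprint, 2024.

\bibitem[Hu13]{Hu13} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. \textbf{20} (2013), 705--728.

\bibitem[Hu23a]{Hu23a} C. Y. Hui, \emph{Monodromy of four-dimensional irreducible compatible systems of $\mathbb{Q}$}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2208.04004.

\bibitem[Hu23b]{Hu23b} C. Y. Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. (2) \textbf{108} (2023); arXiv:2208.04002.

\bibitem[HL24]{HL24} C. Y. Hui and W. Lee, \emph{Monodromy and irreducibility of type $A_1$ automorphic Galois representations}, arXiv:2407.12566.

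\bibitem[HL25]{HL25} C. Y. Hui and W. Lee, \emph{Rectangular representations and $\lambda$-independence of algebraic monodromy groups}, arXiv:2506.21941.

\bibitem[HY26]{HY26} C. Y. Hui and J. Yu, \emph{Determining representations from type A irreducible formal characters}, arXiv:2612.07125.

\bibitem[Pa19]{Pa19} S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. \textbf{258} (2019), no. 1238.

\bibitem[Se79]{Se79} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979), 155--188.

\bibitem[Se98]{Se98} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Research Notes in Mathematics 7, A K Peters, 1998.

\end{thebibliography}

\end{document}
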